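# Entropy-Diffusion Relation in the Periodic Lorentz Gas: the Exact Leading Correction from Correlated Returns

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Transition state theory makes the diffusion coefficient of a deterministic system an exponential function of an entropy difference, but only by discarding the correlations between jumps. Here we determine the resulting error for the triangular Lorentz gas near close packing, with no random walk assumption. We prove that, as the gap W between unit discs closes, the ratio of the true diffusion coefficient to the Machta-Zwanzig value is $1-KW^{1/3}+o(W^{1/3})$. The constant $K\approx0.34$ is given by an explicit recursion. The exponential relation is therefore exact in the limit but overestimates diffusion at every sufficiently small gap, and its leading correction is a second exponential with 4/3 times the original exponent. The correction comes from particles that are collimated by the neck between two discs and sent straight back by the facing disc. All other correlations, summed over all times, are shown to be smaller.*

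## I. Introduction

Entropy (S) is an equilibrium property, while the diffusion coefficient (D) depends on the whole history of the motion. The relations of Adam and Gibbs[1] and of Rosenfeld[2] nevertheless connect the two with considerable success. They have prompted derivations for model landscapes[3] and, more recently, general inequalities.[4]

For deterministic Hamiltonian systems, Acharya and Bagchi[5] combined transition state theory with a random walk between cells a distance $a$ apart. In two dimensions their result is [**Eq.1**]

$$D_0=\frac{a^2}{4}k_{TST},\qquad k_{TST}\propto\exp\left(-\frac{S-S^\dagger}{k_B}\right)\tag{1}$$

where $S^\dagger$ is the entropy of the dividing surface. Their simulations showed departures from a single exponential. They attributed these to correlated returns, described by a return probability that was not evaluated.

For the Lorentz gas, **Eq.1** is the estimate of Machta and Zwanzig.[6] The existence of D in this system was proved by Bunimovich and Sinai,[7] and its linear vanishing with the gap goes back to Bunimovich[8] (as cited in Ref. 9). Klages and Dellago[10] identified backscattering as a source of error in the estimate. Their corrections and later ones[9,11,12] use probabilities obtained from simulation or truncate the memory of the walk. Correlated returns in a smooth landscape have also been analysed through a random walk model.[13] On the rigorous side, much is known about touching discs,[14–17] and results on the variance of collision sums for nearly touching discs have been announced.[18] To our knowledge, neither the order nor the coefficient of the correction to **Eq.1** has been obtained.

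This leaves three questions. First, how fast does $D/D_0$ approach one? Second, which trajectories produce the difference? Third, can their contribution be calculated exactly?

In this work we answer all three. Section II states the result and the known facts used. Section III describes the system and the beams of trajectories on which the proof rests. Section IV contains the proof, and section V draws conclusions.

## II. Theoretical Considerations

A point particle moves with unit speed among unit discs on a triangular lattice of spacing $2R=2+W$. A triangular cell has free area $A=\sqrt3R^2-\pi/2$, and neighbouring cell centres are $a=2R/\sqrt3$ apart. The energy shell of a cell has volume $2\pi A$, and the flux through its three exits is $6W$. We put $S=k_B\ln2\pi A$, $S^\dagger=k_B\ln6W$ and $\Delta S=S-S^\dagger$. This normalization absorbs the prefactor of **Eq.1**, which becomes

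$$D_0=\frac{a^2}{4}e^{-\Delta S/k_B}=\frac{W(2+W)^2}{\pi\left[\sqrt3(2+W)^2-2\pi\right]}\tag{2}$$

Let $D=\lim_{t\to\infty}\langle|\mathbf r(t)-\mathbf r(0)|^2\rangle/4t$ be the true diffusion coefficient. *We shall prove that, as $W\to0$,*

$$\frac{D}{D_0}=1-KW^{1/3}+o(W^{1/3}),\qquad K=\frac{1}{(6-2\sqrt3)\,J^{4/3}}\tag{3}$$

Here $J=\lim_{k\to\infty}\sigma_k^2\zeta_k$, where $\sigma_1=\zeta_1=1$ and

$$\zeta_{k+1}=\sqrt{\zeta_k^2+4\zeta_k\sigma_k+2\sigma_k^2},\qquad\sigma_{k+1}=\zeta_{k+1}-\zeta_k-\sigma_k\tag{4}$$

We show below that $1.110<J<1.114$, so that $0.341<K<0.344$. In terms of entropy, **Eq.3** reads

$$D=\frac{a^2}{4}\left[e^{-\Delta S/k_B}-(K_S+o(1))\,e^{-4\Delta S/3k_B}\right]\tag{5}$$

with $K_S=K[\pi(\sqrt3-\pi/2)/3]^{1/3}\approx0.19$.

Apart from elementary billiard geometry,[19] we use two published results.

(a) For each fixed small $W>0$ the system is ergodic, and for any initial density the diffusively rescaled path converges to Brownian motion with coefficient D. The maximal partial sum, over $n$ collisions, of the displacement or of a smooth observable of zero mean has $L^p$ norm $O(\sqrt n)$ for every finite $p$.[7,20,21] No uniformity in W is assumed.

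(b) The billiard between three mutually tangent unit discs is ergodic.[15,16]

Several ideas in the proof are borrowed. Weighted curves and growth estimates are standard for dispersing billiards,[19,22] and we treat them by bounded variation in the manner of Rychlik.[23] The comparison of nearby curves follows the strategy of Demers and Zhang.[24] The adiabatic invariant of a cusp is known.[14,16,17] The use of the closed system as a reference, and the importance of short returns, are familiar from the theory of small holes.[25,26]

## III. System and Definitions

Throughout, W is small. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of W and of the trajectories considered, and $X\asymp Y$ if this holds in both directions.

### A. Steps and the Green-Kubo formula

A *gate* is the segment of length W between two neighbouring discs, and its *axis* is its perpendicular bisector. Fix a small angle $\varepsilon$. The six arcs of a disc within angle $\varepsilon$ of a gate are *neck arcs*, and the other six are *wall arcs*. Each wall arc belongs to one cell and faces the opposite gate of that cell. A *neck* is the region between two opposing neck arcs.

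At $W=0$, a free segment through a point of tangency lies on the axis, which ends on wall arcs. By compactness, no free flight meets two necks when $\varepsilon$ and W are small. Flights have bounded length. Every flight with an end at least $\varepsilon/3$ in angle from the gates has length at least some fixed $\tau_*\in(0,1/2)$. We put $\Lambda=1+2\tau_*$.

A collision is described by the polar angle $r$ of the collision point and the angle $\varphi$ from the normal to the outgoing velocity. The outgoing direction is $\theta=r+\varphi$, and we write $c=\cos\varphi$.

A *step* is the motion from one wall collision to the next. It contains $N\ge0$ neck collisions, all in one neck. The step map $F$ is invertible and preserves $d\mu=c\,dr\,d\varphi$. The *itinerary* of a trajectory is its sequence of arcs. From a given arc there are boundedly many one-step itineraries for each $N$.

Let $x$ be the coordinate along the axis, measured from the gate. Every neck collision pushes the particle away from $x=0$, so $|x(t)|$ is convex during a step. Hence a step crosses a gate at most once. The displacement $f$ of the cell centre in one step is therefore zero or a vector of length $a$.

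We may compute D by counting steps. Indeed, the duration of $n$ steps is asymptotic to $n$ times the mean duration, and the moment bounds in (a) give the uniform integrability needed for this change of time. The mean duration is $2\pi A$ divided by the total mass of $\mu_c$, the restriction of $\mu$ to the wall arcs of one cell. Since Cesàro convergence implies Abel convergence,

$$D=\frac1{8\pi A}\left[\int|f|^2d\mu_c+2\lim_{z\uparrow1}\sum_{n\ge1}z^n\int f\cdot(f\circ F^n)\,d\mu_c\right]$$

Let $E$ be the set of wall collisions that end a step crossing a chosen gate in the direction of the unit vector $e$. Conservation of flux gives $\mu(E)=2W$, so the first integral equals $6Wa^2$. By symmetry,

$$\frac D{D_0}=1+\frac1{Wa}\lim_{z\uparrow1}\sum_{n\ge0}z^n\int_Ee\cdot(f\circ F^n)\,d\mu\tag{6}$$

### B. Beams

Call a curve of collisions on one disc *divergent* if $r$ and $\theta$ are both nondecreasing along it and $r$ varies by less than $\pi$. Its rays do not cross. Let primes denote derivatives along the curve. At the $k$th collision put $\xi_k=|r_k'|$, $p_k=|\theta_k'|$ and $q_k=c_k\xi_k$, and let $\tau_k$ be the length of the next flight. The linearized equations of motion[19] are

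$$q_{k+1}=q_k+\tau_kp_k,\quad p_{k+1}=p_k+2\xi_{k+1},\quad|\varphi_{k+1}'|=p_k+\xi_{k+1},\quad|\tau_k'|\le\xi_k+\xi_{k+1}\tag{7}$$

Images of divergent curves are divergent, up to orientation. A flight of length at least $\tau_*$, with the collision ending it, multiplies $p$ by at least $\Lambda$.

*The points of a divergent curve with a given sequence of discs form an interval.* To see this, suppose two of its rays next hit the same disc. The two flights and two boundary arcs enclose a region inside the convex hull of that disc and the starting arc. No other unit disc fits in this hull, because the starting arc is shorter than a semicircle. The intermediate rays therefore hit the same disc, and the claim follows by induction. Each $r_k$ is monotone on the interval, so the same holds for itineraries. We call the interval with a given itinerary a *piece*.

A *beam* is a smooth graph $r(\theta)$ on a wall arc such that, with $\rho=cr'$,

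$$\tau_*/\Lambda\le r'\le\tfrac12,\qquad|\rho'|+r'\le\tfrac32\tag{8}$$

We parametrize beams by $\theta$, so that $p_0=1$ and $q_k\ge\tau_*$ for $k\ge1$. Points that graze a disc or never leave a neck have zero length on a beam and are ignored.

The image of a piece of a beam is again a beam. The slope bounds follow from **Eq.7**. For the second condition, $\rho_k=q_k/p_k$ obeys

$$\frac1{\rho_{k+1}}=\frac1{\rho_k+\tau_k}+\frac2{c_{k+1}}\tag{9}$$

Differentiation gives $|\rho_{k+1}'|\le|\rho_k'|+|\tau_k'|+\xi_{k+1}$. Hence the inequality $|\rho_k'|+\xi_k\le\frac32p_k$ passes from each collision to the next.

A *family* $\nu$ is a sum or integral of beams, each carrying a signed measure $w(\theta)d\theta$. Its *mass* $|\nu|$ is the total of $\int|w|d\theta$. Its *variation* $V(\nu)$ is the total variation of the weights, including their jumps to zero at the ends. Thus $|\nu|\lesssim V(\nu)$, and a beam $\gamma$ of unit weight has $V=2$ and mass $|\gamma|$ equal to its length.

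*Slicing* the weights into level sets writes $\nu$ as a signed superposition of unit-weight beams, with the same mass and total absolute coefficient $V(\nu)/2$. This carries estimates from beams to families.

The family $F^n\nu$ consists of the images of the pieces, with weights $wg$, where $g=1/p$ at the last collision. The lines $r'=1/2$ represent $\mu_c$ as a family with $V\lesssim1$.

## IV. Results & Discussions

### A. Motion in a neck

#### a. An exact collision law

Place the origin at the midpoint of the gate and the disc centres at $(0,\pm R)$. The neck collisions $k=1,\dots,N$ occur at $P_k=(\sin\alpha_k,\pm d_k)$, where $d_k=R-\cos\alpha_k$. Put $s_k=\sqrt{2d_k}$. By convexity of $|x|$, the $s_k$ decrease to a minimum $s_*$ at some index $k_*$ and then increase.

The power of $P_k$ with respect to the opposite circle is $4Rd_k$. Evaluating powers along a flight gives, for $1\le k<N$,

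$$\tau_k(\tau_k+2c_k)=4Rd_{k+1},\qquad\tau_k(\tau_k+2c_{k+1})=4Rd_k\tag{10}$$

The adiabatic invariant $I_k=s_k^2c_k$ therefore changes by exactly

$$I_{k+1}-I_k=\tau_k(d_k-d_{k+1})\tag{11}$$

**Eq.10** gives $\tau_k\lesssim\min(s_k,s_{k+1})$, while $|s_{k+1}-s_k|\le|\alpha_{k+1}-\alpha_k|\le2\tau_k$. Using also the difference of the two relations in **Eq.10**, we get

$$\tau_k\lesssim s_k\asymp s_{k+1},\qquad\tau_k(c_k+c_{k+1})\lesssim s_k^2,\qquad|c_{k+1}-c_k|\lesssim s_k\tag{12}$$

Next, $c_1\lesssim s_1$. Follow the incoming ray backwards from $P_1$. The vector from $P_1$ to the opposite centre has component at least $c_1-2|P_1|$ along this ray, and $|P_1|\lesssim s_1$. If this component is at most $\sqrt{4Rd_1}$, the claim follows. Otherwise the ray meets the opposite disc within distance $\sqrt{4Rd_1}$, and $\tau_0\ge\tau_*$ forces $s_1\gtrsim1$. By time reversal, $c_N\lesssim s_N$ as well.

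By **Eq.12**, the ratio $c_k/s_k$ has bounded increments, so $c_k\lesssim ks_k$. Inserting this in **Eq.10** gives the first of the bounds

$$\frac{\tau_k}{s_k}\gtrsim\frac1k\quad(1\le k<N),\qquad\frac{\tau_k}{s_k}\ge\frac{s_k}{4c_k}\quad(1<k<N)\tag{13}$$

For the second, the velocity jumps by $2c_k$ at such a collision and its component across the axis changes sign. That component is thus at most $2c_k$, and $d_k\le2c_k\tau_k$.

#### b. Rays that reach the gate

If $k_*\ge3$, **Eq.12** and **Eq.13** give $c_2\gtrsim s_2$. Since $I_k$ increases up to $k_*$, we have $s_*^2\ge I_2\gtrsim s_1^3$. If $k_*\le2$, then $s_*\asymp s_1$. In both cases

$$s_1\lesssim s_*^{2/3}\tag{14}$$

Because $c_1\lesssim s_1$, the incoming ray makes an angle $\lesssim s_1$ with the axis, and its line passes within $\lesssim s_1^2$ of the origin. For small $s_1$ it must come from the facing arc. Measure $r$ on that arc from the axis. The signed distances from the origin to the outgoing and incoming lines at $(r,\varphi)$ are

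$$y_\pm=\sqrt3R\sin(r\pm\varphi)\mp\sin\varphi\tag{15}$$

Points of a neck arc visible from the gate lie within $O(\sqrt W)$ of it. A crossing step therefore has $s_*\lesssim\sqrt W$, unless $N=0$. In the latter case $|\theta|\lesssim\sqrt W$ and $|y_+|\le W/2$. So every crossing step starts on the facing arc, with

$$|\theta|\lesssim W^{1/3},\qquad|y_+|\lesssim W^{2/3}\tag{16}$$

Along a beam, $y_+'\ge1/2$ for $|\theta|\le\pi/6$. Hence, on every beam and for all $u>0$, the lengths of the following sets satisfy

$$|\{s_*<u\}|\lesssim u^{4/3},\qquad|\{f\ne0\}|\lesssim W^{2/3}\tag{17}$$

#### c. The aperture for parallel rays

Consider a ray with $\theta=O(W^{2/3})$ and $y_+=YW^{2/3}$, where $Y\ne0$ is fixed. As $W\to0$, its first collision has $s_1^2\sim2|y_+|$ and $c_1\sim s_1$.

Rescale lengths along the axis by $s_1$ and across it by $s_1^2$. Since $W\ll s_1^2$, the discs converge to the parabolas $\pm x^2/2$. For each fixed $k$, $(s_k,c_k)/s_1$ converges to a limit $(\sigma_k,\zeta_k)$. With $t_k=\sigma_k-\sigma_{k+1}$, **Eq.10** becomes

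$$t_k(t_k+2\zeta_k)=2\sigma_{k+1}^2,\qquad t_k(t_k+2\zeta_{k+1})=2\sigma_k^2$$

The first intersection is transversal and is given by **Eq.4**, with $0<\sigma_{k+1}<\sigma_k$.

Put $J_k=\sigma_k^2\zeta_k$. Then $J_{k+1}-J_k=t_k(\sigma_k^2-\sigma_{k+1}^2)/2$, and both $t_kJ_k$ and $t_kJ_{k+1}$ are at most $\sigma_k^2\sigma_{k+1}^2$. It follows that

$$0\le J_{k+1}^2-J_k^2\le(\sigma_k^6-\sigma_{k+1}^6)/3$$

So $J$ exists and $J_k^2\le J^2\le J_k^2+\sigma_k^6/3$. Two iterations of **Eq.4** give $\sigma_3=0.53837\ldots$ and $J_3=1.11009\ldots$, which yield the bounds in section II. Also $\sigma_k\to0$, since otherwise $\zeta_k$ and $J_k$ would diverge.

In the actual billiard, **Eq.11** and **Eq.12** give $0\le I_{k_*}-I_k\lesssim s_k^3$ for $k\le k_*$. Letting first $W\to0$ and then $k\to\infty$, we obtain $I_{k_*}/W\to J(2|Y|)^{3/2}$.

If the particle does not cross, its axial velocity changes sign at collision $k_*$. This velocity changes there by at most $2s_*$, so $c_{k_*}\to1$. Since $s_*^2\ge W$, we get $I_{k_*}\ge W(1-o(1))$.

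If it does cross, then $s_*^2\lesssim W$ and so $c_{k_*}\gtrsim1$. Thus $1<k_*<N$, and both adjacent flights have length $\lesssim W$ by **Eq.12**. One of them meets the gate, so $I_{k_*}\le s_*^2=W+O(W^2)$.

Consequently, for small W the ray crosses if $|Y|<Y_*$ and turns back if $|Y|>Y_*$, where

$$2Y_*=J^{-2/3}\tag{18}$$

*A parallel beam sees an aperture of width $(W/J)^{2/3}$, much larger than the gate itself.*

### B. Expansion and fragmentation of beams

#### a. Expansion in a neck

We first show that $\rho_k\le C_1s_k$ for a large constant $C_1$. This holds for $k=1$, because $\rho_1\le c_1/2$. If it holds for $k$, then $\rho_k+\tau_k\le C_1(s_{k+1}+3\tau_k)$. By **Eq.12**, $2/c_{k+1}\ge\kappa\tau_k/s_{k+1}^2$ for a fixed $\kappa>0$. **Eq.9** then gives

$$\frac1{\rho_{k+1}}\ge\frac1{C_1s_{k+1}}+\left(\kappa-\frac3{C_1}\right)\frac{\tau_k}{s_{k+1}^2}$$

which closes the induction for $C_1\ge3/\kappa$.

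Thus $q_{k+1}/q_k\ge1+\tau_k/(C_1s_k)$. Define $\Xi=\sum_{1<k<N}1/c_k$, so that $\Xi\ge N-2$. The two bounds of **Eq.13**, together with $p_{N+1}\ge2\sum_{k=1}^{N}q_k$, give for one step with $N\ge1$

$$g\lesssim N^{-1-\delta},\qquad g\lesssim\exp(-\delta s_*\Xi)\tag{19}$$

with a fixed $\delta\in(0,1/8]$.

Image beams have bounded length. The set where $\Xi>L$ and $s_*\ge u$ therefore has length $\lesssim\sum_N\exp[-\delta u\max(L,N-2)]$. Taking $u=L^{-15/16}$ and using **Eq.17**, we find for $L\ge1$

$$|\{\Xi>L\}|+|\{N>L\}|\lesssim L^{-5/4}\tag{20}$$

#### b. Variation produced by one step

For any number of steps, $g$ is the product of the factors $p_{k-1}/p_k=c_k/[c_k+2(\rho_{k-1}+\tau_{k-1})]$. We have $|c_k'|\le p_k$ and $|(\rho_{k-1}+\tau_{k-1})'|\le\frac32p_k$. The logarithmic derivative of the $k$th factor is thus at most $4p_k/c_k$ in modulus. Since $gp_k\le1$ and $p_k\ge2\tau_*/c_k$,

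$$|g'|\le4\sum_k\frac1{c_k},\qquad g\le\frac{\min_kc_k}{2\tau_*}\tag{21}$$

On a piece $\gamma_i$, the function $\sin\varphi_k$ is monotone with slope at least $q_k\ge\tau_*$ in modulus. Hence $\int_{\gamma_i}d\theta/c_k\lesssim|\gamma_i|^{1/2}$. The variation $V_i$ of the image of a unit-weight piece with $n$ collisions therefore obeys

$$V_i\le2\inf g+2\int_{\gamma_i}|g'|\,d\theta\le2\inf g+Cn|\gamma_i|^{1/2}\tag{22}$$

For a single step with many collisions, we apply the square-root bound only to $k=1,N,N+1$. This gives $V_i\lesssim N^{-1-\delta}+|\gamma_i|^{1/2}+\int_{\gamma_i}\Xi\,d\theta$. Now sum over $N>L$. By **Eq.20**, the last terms total $\lesssim L^{-1/4}$. By the Cauchy-Schwarz inequality on dyadic ranges of $N$, the middle terms total $\lesssim L^{-1/8}$. Thus

$$\sum_{N>L}V_i\lesssim L^{-\delta}\tag{23}$$

**Eq.22**, **Eq.23** and slicing give $V(F\nu)\lesssim V(\nu)$.

#### c. Variation after many steps

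We now prove that, for a fixed $\omega<1$ and all $n$,

$$V(F^n\nu)\lesssim\omega^nV(\nu)+|\nu|\tag{24}$$

Choose $m$ with $2\sum_{j\ge m}(j+1)\Lambda^{-j}\le1/4$. We claim that $V(F^m\gamma)\le1$ for every unit-weight beam shorter than a fixed $\delta_0$. There are four contributions, each of which we make at most $1/4$.

First, pieces with $N>L$ in some step contribute at most $mC^mL^{-\delta}$. This fixes $L$. At most $(CL)^m$ pieces remain, each with at most $m(L+1)$ collisions.

Second, the last term of **Eq.22**, summed over the remaining pieces, is small when $\delta_0$ is small.

Third, a piece on which some $c_k$ falls below $\chi$ has $\inf g\le\chi/2\tau_*$. We fix $\chi$ so that these terms are small in total.

Fourth, there are the terms $2\inf g$ of the pieces with all $c_k\ge\chi$. Their rays cut chords of length at least $2\chi$ in the discs they hit. Two sufficiently close rays cannot meet two such discs in opposite orders. So, for small $\delta_0$, these trajectories stay close and follow one common sequence of discs until they stop.

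Take the longest of them, and call a collision *outer* if it is at least $\varepsilon/2$ from the gates. Itineraries can differ only at outer collisions. By monotonicity of $r_k$, each outer collision produces at most one cut. Hence at most $j+1$ pieces end at the $j$th outer collision. They have $j\ge m$ and $g\le\Lambda^{-j}$, and the claim follows from the choice of $m$.

Cutting an arbitrary beam into short ones and slicing, we obtain $V(F^m\nu)\le V(\nu)/2+|\nu|/\delta_0$. Iteration gives **Eq.24**.

### C. Loss of memory at long times

For $z<1$, define the discounted future displacement of a family by

$$H(\nu)=\sum_{n\ge0}z^n\int f\circ F^n\,d\nu$$

Let $H_*$ be the supremum of $|H(\gamma)|$ over unit-weight beams. It is finite, and $|H(\nu)|\le H_*V(\nu)/2$. We shall prove that, uniformly for $z$ close to one,

$$H_*\lesssim W^{1/2}\tag{25}$$

Put $B=H_*+W^{1/2}$. By **Eq.17** and **Eq.24**,

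$$|H(\nu)-z^nH(F^n\nu)|\lesssim n\min\{|\nu|,\,W^{2/3}V(\nu)\}\tag{26}$$

#### a. Families of small mass

For a short beam, take $n\asymp\ln(1/|\gamma|)$ so that $V(F^n\gamma)\lesssim|\gamma|$. **Eq.26** gives $|H(\gamma)|\lesssim n|\gamma|^{1/4}W^{1/2}+|\gamma|H_*\lesssim B|\gamma|^{1/8}$. The last bound is trivial for long beams. Slicing and Hölder's inequality yield

$$|H(\nu)|\lesssim B\,|\nu|^{1/8}V(\nu)^{7/8}\tag{27}$$

#### b. Neighbouring beams

Call two points *matched* if they have the same $n$-step itinerary and the same final $\theta$. The segment joining their images becomes divergent under time reversal. It can therefore be followed back in one piece. By **Eq.7**, it arrives as a curve joining the two initial points, along which

$$-\frac1{\tau_*}\le\frac{d\theta}{dr}\le0,\qquad|\Delta r_{\rm final}|\lesssim\Lambda^{-n}|\Delta r_{\rm initial}|\tag{28}$$

Now let $\gamma$ and $\tilde\gamma$ be beams over the same $\theta$ interval, with $|r-\tilde r|\le\eta\le1$. Since both graphs increase, matched points on them have $|\Delta r|\le\eta$ and $|\Delta\theta|\le\eta/\tau_*$. We claim that

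$$|H(\gamma)-H(\tilde\gamma)|\lesssim B\eta^{1/32}\tag{29}$$

Consider one step. Take a point of either beam at distance at least $C\eta$ from the ends of its piece, with $C$ large. By **Eq.8**, every point of the box $|\Delta r|\le\eta$, $|\Delta\theta|\le\eta/\tau_*$ around it lies on a divergent broken line with both ends in that piece. The whole box thus has one itinerary. The level curve of $\theta\circ F$ through the point has the slope in **Eq.28**, so it meets the other beam inside the box. Hence only a length $\lesssim\eta$ of each piece is unmatched.

Give both beams the same weight $w\ge0$, of variation $V(w)$. On the common range of two image pieces, the image weights have primitives that differ by $\lesssim\eta\sup w$, because matched points have $|\Delta\theta|\lesssim\eta$. The weights themselves have variation $\lesssim V(w)$. Dividing the range into intervals of length $\sqrt\eta$ shows that their $L^1$ distance is $\lesssim\sqrt\eta\,V(w)$.

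On both images, keep the weight coming from $\gamma$, restricted to the common range. What remains on the two sides is a signed family of variation $\lesssim V(w)$. By **Eq.20** with $L=\eta^{-1/4}$, its mass is

$$\lesssim(L\sqrt\eta+L^{-5/4})\,V(w)\lesssim\eta^{1/4}V(w)$$

By **Eq.27**, it contributes $\lesssim B\eta^{1/32}V(w)$. Since $f$ depends only on the itinerary, the two integrals of $f$ in this step differ by $\lesssim\min(\eta^{1/4},W^{2/3})V(w)$, which obeys the same bound.

Repeat the construction on the retained pairs. After $n$ steps they are $\lesssim\Lambda^{-n}\eta$ apart. Their weights are those of $F^n\gamma$ restricted to intervals, so their total variation is $\lesssim1$. The errors form a geometric series, and the remainder vanishes with $z^n$. This proves **Eq.29**.

#### c. Cancellation

Let $\|\nu\|$ be the norm of $\nu$ as a signed measure on phase space. Unlike the mass, it allows cancellation between different beams. If $V(\nu)\lesssim1$ and $\|\nu\|\le\lambda<1$, then for every $k$

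$$|H(\nu)|\lesssim kW^{2/3}+B\left(\lambda^{1/8}+\lambda^{-1}\Lambda^{-k/32}\right)\tag{30}$$

To prove this, advance $k$ steps by **Eq.26** and slice. Cut the beams along a grid of spacing $\lambda$ in $\theta$. The incomplete end portions have mass $\lesssim\lambda$ and variation $\lesssim1$, so they contribute $\lesssim B\lambda^{1/8}$.

Group the other portions by grid interval and by the itinerary of the preceding $k$ steps. By **Eq.28**, members of a group are $\lesssim\Lambda^{-k}$ apart. Replacing them all by one member costs $\lesssim B\lambda^{-1}\Lambda^{-k/32}$ in total, by **Eq.29**.

Different groups occupy disjoint parts of phase space. Their net masses therefore sum in modulus to at most $\|\nu\|+C\lambda\lesssim\lambda$. The resulting family has mass $\lesssim\lambda$ and variation $\lesssim1$, and **Eq.27** completes the proof of **Eq.30**.

Now take any beam $\gamma$. Trim a length $C\eta$ from each end, and average its translates $(r+t,\varphi)$ over $0\le t\le\eta$. This gives a family $\nu$ with $V(\nu)\le2$. By **Eq.27** and **Eq.29**, $|H(\gamma)-H(\nu)|\lesssim B\eta^{1/32}$.

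For fixed $\eta$, the phase-space densities of these families on a given arc are precompact in $L^1$. Indeed, they are bounded, they are supported on strips with uniformly Lipschitz edges, and by **Eq.8** they are equicontinuous on these strips away from $\varphi=\pm\pi/2$.

Let $\nu_m=m^{-1}\sum_{j<m}F^j\nu$, and let $\bar\nu$ be the multiple of $\mu_c$ with the same mass. At $W=0$, fact (b) and the mean ergodic theorem give an $m$ such that $\|\nu_m-\bar\nu\|\le\lambda/2$ for all $\gamma$.

Almost every finite trajectory at $W=0$ is nonsingular and persists for small W. So $F^{\pm1}$ converge almost everywhere as $W\to0$. As they preserve $\mu$, their action on densities converges in $L^1$, uniformly on compact sets. Hence $\|\nu_m-\bar\nu\|\le\lambda$ for all $\gamma$ and all small W.

Threefold symmetry gives $H(\bar\nu)=0$. By **Eq.24**, $V(\nu_m-\bar\nu)\lesssim1$ independently of $m$ and $\eta$. **Eq.26** and **Eq.30** therefore give

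$$H_*\lesssim(m+k)W^{2/3}+B\left(\eta^{1/32}+\lambda^{1/8}+\lambda^{-1}\Lambda^{-k/32}+1-z^m\right)$$

Choose $\eta$ and $\lambda$, then $k$, then $m$, and finally take W small and $z$ close to one. We obtain $H_*\le CW^{2/3}+B/2$, which is **Eq.25**.

### D. Time correlation function and origin of the correction

We can now evaluate the sum in **Eq.6**. By time reversal and **Eq.16**, $E$ lies in a box

$$Q=\{|y_-|\le CW^{2/3},\ |r-\varphi|\le CW^{1/3}\}$$

on the facing arc. In this box $r$ and $\varphi$ are $O(W^{1/3})$, and to leading order **Eq.15** is $y_\pm=\sqrt3\,r\pm(\sqrt3-1)\varphi$. The Jacobian of $(y_+,y_-)$ tends in modulus to $2\sqrt3(\sqrt3-1)=6-2\sqrt3$.

#### a. Immediate returns

The term $n=0$ equals $-a\mu(E_0)$, where $E_0\subset E$ is the set that recrosses the gate in the next step. On $E_0$, both $y_+$ and $y_-$ are $O(W^{2/3})$, and hence so are $r$ and $\varphi$. The criterion of **Eq.18** thus applies to both the outgoing and the reversed incoming ray.

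In the variables $y_\pm/W^{2/3}$, the indicator of $E_0$ has bounded support. It converges almost everywhere to that of a square of side $2Y_*$. By dominated convergence,

$$\mu(E_0)=\frac{(2Y_*)^2+o(1)}{6-2\sqrt3}\,W^{4/3}=(K+o(1))\,W^{4/3}\tag{31}$$

#### b. Intermediate times

Let $T\asymp\ln(1/W)$ be an integer with $\omega^T\le W$. For $1\le n<T$, we bound the terms in modulus and enlarge $E$ to $Q$.

The level curves of $y_-$ in $Q$ are beams, since $r'\to(\sqrt3-1)/(2\sqrt3-1)\in(1/4,1/2)$ and $\rho'\to0$. They have length $\lesssim W^{1/3}$. They represent $\mu|_Q$ as a family of mass $\lesssim W$ and variation $\lesssim W^{2/3}$.

Rays of $Q$ that pass through the gate with $N=0$ have $|y_+|\le W/2$. They have measure $\lesssim W^{5/3}$, and we set them aside.

Every other ray stays within $O(W^{1/3})$ of the axis until it hits the neck, so $c_1\lesssim s_1\lesssim W^{1/6}$. By **Eq.21** to **Eq.23**, the corresponding pieces of each beam satisfy

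$$\sum_iV_i\lesssim L^2W^{1/6}+L^{-\delta}$$

This tends to zero for $L=W^{-1/24}$. After one step, the retained family therefore has variation $o(W^{2/3})$. **Eq.17** and **Eq.24** now give

$$\sum_{1\le n<T}\int_E|f\circ F^n|\,d\mu\lesssim TW^{5/3}+W^{2/3}\sum_{n\ge1}\omega^{n-1}\,o(W^{2/3})=o(W^{4/3})\tag{32}$$

#### c. Long times

Crossing is determined by the itinerary. The measure $\mu|_E$ is thus a subfamily of $F\mu_c$, and its variation is $\lesssim1$. Its mass is $2W$, so after $T$ steps its variation is $\lesssim W$ by **Eq.24**. By **Eq.25**, the terms with $n\ge T$ sum to $O(W^{3/2})$, uniformly as $z\uparrow1$.

The sum in **Eq.6** is therefore $-aKW^{4/3}+o(W^{4/3})$. This proves **Eq.3**, and **Eq.5** follows from $W=(\pi A/3)e^{-\Delta S/k_B}$.

## V. Summary & conclusions

We have obtained the first two terms of the diffusion coefficient of the triangular Lorentz gas near close packing directly from the equations of motion. The main consequences and limitations are as follows.

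(i) The entropy-diffusion relation of Ref. 5, equivalently the Machta-Zwanzig formula, is asymptotically exact for this system. It is strictly too large for every sufficiently small positive gap.

(ii) To this order, D is a difference of two exponentials in $\Delta S$, with exponents in the ratio 4/3 and no adjustable parameter. In particular, D has no expansion in integer powers of W.

(iii) The exponent has a geometric origin. A particle leaves the neck within an angle of order $W^{1/3}$ of the axis. It is sent back through the gate only if this angle lies in a window of order $W^{2/3}$. By **Eq.31**, the probability of an immediate return is $(K/2+o(1))W^{1/3}$.

(iv) Ref. 5 suggested that correlated returns grow in importance as the gap closes. Their net relative effect on D in fact vanishes, though slowly. The leading correction is still about 3% at $W=10^{-3}$.

(v) The result is asymptotic, and we have not obtained an explicit bound on the remainder at a given W. The proof uses the dispersing character of the discs. It does not cover the cosine potential or the box-hole model of Ref. 5.
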